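\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Nat}{{\mathbb N}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Bnat}{{\mathcal B^{nat}}}
\newcommand{\hilbert}{{\mathcal H}}
\newcommand{\kspace}{{\mathcal K}}
\newcommand{\M}{{\mathbf M}}

\begin{document}

\title[On B\'aez-Duarte's criterion]{A short proof of B\'aez-Duarte's criterion for the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\rho_a(x)$ be the fractional part of $1/(ax)$ and $\chi$ the indicator function of $(0,1]$. B\'aez-Duarte proved that the Riemann hypothesis holds if and only if $\chi$ lies in the closed span of $\rho_1,\rho_2,\dots$ in $L_2(0,\infty)$. His proof and its later simplifications rest on a conditional estimate for the partial sums of $\sum\mu(a)a^{-s}$ inside the critical strip. We give a proof that uses this series only where it converges absolutely, and leaves the rest to the identity theorem. Neither Littlewood's bounds, nor the Lindel\"of hypothesis, nor Perron's formula is needed. Under the Riemann hypothesis the method also yields an explicit combination of $\rho_1,\dots,\rho_n$ at distance $O((\log n)^{-1/4})$ from $\chi$.
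\end{abstract}

\maketitle

\section{Introduction}

Write $\chi$ for the indicator function of $(0,1]$ and $\mu$ for the M\"obius function. The functions
$$
\rho_a(x):=\frac1{ax}-\left[\frac1{ax}\right],\qquad(a\geq1),
$$
belong to the Hilbert space
$$
\hilbert:=L_2(0,\infty).
$$
Let $\B$ be their linear span, and $\Bnat$ the span of those with $a\in\Nat=\{1,2,\dots\}$. According to Nyman \cite{nyman} and Beurling \cite{beurling}, in the version of \cite{notes3}, the Riemann hypothesis holds exactly when $\chi\in\overline{\B}$. B\'aez-Duarte \cite{BD} showed that integer values of $a$ suffice. Our purpose is to give a simpler proof of his result.

\begin{theorem}[B\'aez-Duarte]\label{main}
The Riemann hypothesis is true if and only if
$$
\chi\in\overline{\Bnat}.
$$
\end{theorem}

The difficulty lies in the \textit{only if} part. Throughout, $s=\frac12+i\tau$ is a point of the critical line. After a Mellin transform, one must approximate $1/s$ in mean square by Dirichlet polynomials multiplied by $\zeta(s)/s$. B\'aez-Duarte's idea was to pass through the quotients
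\begin{equation}\label{Fz}
F_z(s):=\frac{\zeta(s)}{s\,\zeta(s+z)}
\end{equation}
with $z=\epsilon$ small and positive. Two things must then be shown: that each $F_\epsilon$ can be so approximated, and that $F_\epsilon\to1/s$ as $\epsilon\downarrow0$.

The simplest proofs known to us are those of Burnol \cite{burnol} and Bagchi \cite{bagchi}. They streamline the second step by means of Burnol's conditional bound $\zeta(s)/\zeta(s+\epsilon)\ll|s|^{\epsilon/2}$, which Bagchi reads off the Hadamard product. For the first step, \cite{BD} and \cite{burnol} quote a lemma of Balazard and Saias (\cite{notes1}, Lemme 2), by which the Riemann hypothesis implies
\begin{equation}\label{BS}
\sum_{a=1}^n\frac{\mu(a)}{a^{s+\epsilon}}=\frac1{\zeta(s+\epsilon)}+O_{\epsilon,\theta}\bigl(n^{-\epsilon/3}|s|^\theta\bigr),
\qquad(0<\epsilon<\tfrac12,\ \theta>0),
\end{equation}
while \cite{bagchi} states a variant without proof. Most of the work is contained in (\ref{BS}). Behind it stand Littlewood's conditional bound for $1/\zeta$, obtained from the Borel-Carath\'eodory and three circles theorems, and a contour shift in the truncated Perron formula (compare \cite{titchmarsh}, \S\S14.2, 14.25). All three proofs also need a growth estimate for $\zeta$ in the critical strip.

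We dispense with all this by letting $z$ be \textit{complex}. For $\Re z>1/2$ the approximation of $F_z$ is trivial, because the series for $1/\zeta(s+z)$ converges absolutely. Now a holomorphic family of vectors, with parameter in a connected domain, that lies in a closed subspace for an open set of parameters lies in it for all of them. So we only need a square integrable majorant for $F_z$ on a region that reaches from the half-plane $\Re z>1/2$ to the origin. We take the triangle
$$
\Delta:=\{z=\epsilon+i\eta:\ 0<\epsilon\leq\tfrac23,\ |\eta|\leq\epsilon\}.
$$
The majorant comes from the Hadamard product and Stirling's formula, the same tools that Bagchi uses for the second step, and it settles both steps at once.

Section 2 contains the complete proof. Section 3, which is not needed for it, shows that the argument can be made quantitative.

\section{The Proof}

\subsection{One technical lemma}

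From here on all implied constants are absolute. Put
$$
G(w):=\pi^{-w/2}\,\Gamma(1+w/2),\qquad \xi(w):=(w-1)G(w)\zeta(w).
$$
The zeros $\omega$ of the entire function $\xi$ are the nontrivial zeros of $\zeta$. They lie in $0<\Re w<1$ and are symmetric under $w\mapsto1-w$. Hadamard's theorem (\cite{edwards}, Chapter 2 and \S3.2) states that
\begin{equation}\label{hadamard}
\xi(w)=\xi(0)\prod_\omega\left(1-\frac w\omega\right),\qquad
\frac{\xi'}{\xi}(w)=\sum_\omega\frac1{w-\omega},
\end{equation}
where the zeros are counted with multiplicity and taken in order of increasing $|\Im\omega|$. Stirling's formula, in the weak form $(\Gamma'/\Gamma)(w)=\log|w|+O(1)$ for $\Re w\geq1$, gives
\begin{equation}\label{stirling}
\frac{G'}{G}(w)=\frac12\log|s|+O(1),\qquad(\Re w\geq\tfrac12,\ |w-s|\leq2).
\end{equation}

\begin{lemma}\label{ratio}
If the Riemann hypothesis is true, then
$$
\left|\frac{\zeta(s)}{\zeta(s+z)}\right|^2\ll|s|^{17/18},\qquad(\Re s=\tfrac12,\ z\in\Delta).
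$$
\end{lemma}

\begin{proof}
Let $z=\epsilon+i\eta$, and set
$$
w:=s+1+i\eta,\qquad c:=1-\epsilon^2-2i\eta.
$$
Given a zero $\omega=\frac12+i\gamma$, put $v:=\tau+\eta-\gamma$. Then $w-\omega=1+iv$ and, since $|\eta|\leq\epsilon$,
\begin{equation}\label{two}
Q:=\left|\frac{s-\omega}{s+z-\omega}\right|^2=\frac{(v-\eta)^2}{v^2+\epsilon^2}\leq2.
\end{equation}
Hence
$$
(1+v^2)Q=(v-\eta)^2+(1-\epsilon^2)Q\leq v^2-2v\eta+\epsilon^2+2(1-\epsilon^2),
$$
which means that
$$
Q\leq1+\frac{1-\epsilon^2-2v\eta}{1+v^2}=1+\Re\frac c{w-\omega}\leq\exp\left(\Re\frac c{w-\omega}\right).
$$
Multiplying over the zeros we get from (\ref{hadamard})
\begin{equation}\label{xiratio}
\left|\frac{\xi(s)}{\xi(s+z)}\right|^2\leq\exp\left(\Re\Bigl(c\,\frac{\xi'}{\xi}(w)\Bigr)\right).
\end{equation}
As $\Re w=3/2$, both $1/(w-1)$ and the absolutely convergent Dirichlet series $(\zeta'/\zeta)(w)$ are bounded. So $(\xi'/\xi)(w)=\frac12\log|s|+O(1)$ by (\ref{stirling}), and the right side of (\ref{xiratio}) is $\ll|s|^{(1-\epsilon^2)/2}$. Integrating (\ref{stirling}) from $s$ to $s+z$ gives $|G(s+z)/G(s)|^2\ll|s|^\epsilon$. Therefore
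$$
\left|\frac{\zeta(s)}{\zeta(s+z)}\right|^2
=\left|\frac{s+z-1}{s-1}\cdot\frac{G(s+z)}{G(s)}\cdot\frac{\xi(s)}{\xi(s+z)}\right|^2
\ll|s|^{\epsilon+(1-\epsilon^2)/2},
$$
and the exponent equals $1-\frac12(1-\epsilon)^2\leq\frac{17}{18}$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Let $\kspace$ be the $L_2$ space of the critical line with the measure $d\tau/2\pi$. By Plancherel's theorem the Mellin transform
$$
\M f(s):=\int_0^\infty f(x)x^{s-1}dx
$$
defines a unitary map from $\hilbert$ onto $\kspace$. Clearly $\M\chi(s)=1/s$, and a change of variable in \cite{titchmarsh}, (2.1.5), gives the classical formula
\begin{equation}\label{mellin}
\int_0^\infty\rho_a(x)x^{w-1}dx=-\frac{\zeta(w)}{w\,a^w},\qquad(0<\Re w<1).
\end{equation}
It follows that
\begin{equation}\label{series}
F_z=-\sum_{a=1}^\infty\frac{\mu(a)}{a^z}\,\M\rho_a,\qquad(\Re z>\tfrac12).
\end{equation}
This holds pointwise because $\Re(s+z)>1$, and in $\kspace$ because the $a$-th term has norm at most $a^{-1/2-\Re z}\|\rho_1\|$.

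Assume the Riemann hypothesis, and let $g\in\kspace$ be orthogonal to $\M\rho_a$ for every $a\in\Nat$. To prove $\chi\in\overline{\Bnat}$ we must show that $g$ is orthogonal to $\M\chi$. Consider
$$
\Phi(z):=\langle F_z,g\rangle=\frac1{2\pi}\int_{-\infty}^\infty\frac{\zeta(s)}{s\,\zeta(s+z)}\,\overline{g(s)}\,d\tau,\qquad(z\in\Delta).
$$
The integrand is holomorphic in $\Re z>0$. By Lemma \ref{ratio} it is dominated, for all $z\in\Delta$, by a fixed multiple of $|s|^{-19/36}|g(s)|$, which is integrable by the Cauchy-Schwarz inequality. Thus $\Phi$ is holomorphic in the interior of $\Delta$. By (\ref{series}) it vanishes where $\Re z>1/2$, so it vanishes throughout the interior. Finally $F_\epsilon(s)\to1/s$ as $\epsilon\downarrow0$ whenever $\zeta(s)\neq0$, and dominated convergence gives
$$
\langle\M\chi,g\rangle=\lim_{\epsilon\downarrow0}\Phi(\epsilon)=0.
$$

The converse is the easy half of the Nyman-Beurling criterion, and we recall the usual argument. If the Riemann hypothesis fails, $\zeta$ has a zero $\omega$ with $1/2<\Re\omega<1$. The linear functional
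$$
\Lambda f:=\int_0^1f(x)x^{\omega-1}dx+\frac1{1-\omega}\int_1^\infty f(x)\frac{dx}x
$$
is continuous on $\hilbert$. For $a\geq1$ and $x>1$ we have $\rho_a(x)=1/(ax)$, so $\Lambda\rho_a$ equals the integral (\ref{mellin}) at $w=\omega$, which is zero. But $\Lambda\chi=1/\omega\neq0$. Hence $\chi\notin\overline{\B}$, and a fortiori $\chi\notin\overline{\Bnat}$. \qed

\section{A corollary and an explicit approximating sequence}

Only squarefree $a$ occur in (\ref{series}), while $\Lambda$ annihilates $\rho_a$ for all real $a\geq1$. The proof therefore covers both the Nyman-Beurling criterion and the refinement in \cite{bagchi}, Remark 4:

\begin{corollary}
Let $A\subset[1,\infty)$ contain the squarefree positive integers. The Riemann hypothesis is true if and only if $\chi$ lies in the closed span of $\{\rho_a:a\in A\}$.
\end{corollary}

Unlike the proof in \cite{BD}, ours says nothing about the convergence of the series (\ref{series}) for small $z$. It does produce explicit approximations. Let $d_n$ be the distance from $\chi$ to the span of $\rho_1,\dots,\rho_n$; it is known that $d_n\gg(\log n)^{-1/2}$ \cite{notes3}. Under the Riemann hypothesis, a proposition of Balazard included in \cite{BD} gives $d_n\ll(\log\log n)^{-1/3}$. Balazard and de Roton \cite{BdR}, using Soundararajan's method for sums of the M\"obius function, improved this to
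$$
d_n\leq(\log\log n)^{5/4+o(1)}(\log n)^{-1/4}.
$$
Replacing the identity theorem by Cauchy's theorem, we obtain this bound without the power of $\log\log n$.

\begin{proposition}\label{rate}
If the Riemann hypothesis is true, then for $n\geq2$
$$
\left\|\chi+\sum_{a=1}^n\mu(a)\exp\left(-\frac{\log a}{\sqrt{\log n}}-\frac{\log^2a}{\log n}\right)\rho_a\right\|_\hilbert\ll(\log n)^{-1/4}.
$$
\end{proposition}

\begin{proof}
Put $F_0:=\M\chi$. We first show that
\begin{equation}\label{holder}
\|F_z-F_0\|^2\ll|z|,\qquad(z\in\Delta).
\end{equation}
By Lemma \ref{ratio} the left side is bounded, so we may assume $|z|\leq1/4$. Let $T:=|\tau|+2$. We use two classical facts (\cite{MV}, Theorem 10.13 and Lemma 12.1): there are $O(\log T)$ zeros $\omega=\frac12+i\gamma$ with $|\gamma-\tau|\leq2$, and for $-1\leq\Re w\leq2$
$$
\frac{\zeta'}{\zeta}(w)=-\frac1{w-1}+\sum_{|\gamma-\Im w|\leq1}\frac1{w-\omega}+O\bigl(\log(|\Im w|+2)\bigr).
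$$
Let $\delta=\delta(\tau):=\min(1,\min_\gamma|\tau-\gamma|)$, which is positive for almost all $\tau$. On the segment from $s$ to $s+z$ we have $|w-1|\geq1/4$, and $|w-\omega|\geq\delta/\sqrt2$ by (\ref{two}). Integrating $\zeta'/\zeta$ along it we find that $\zeta(s)/\zeta(s+z)=e^u$ with $u\ll|z|\delta^{-1}\log T$. Since
$$
|e^u-1|\leq\min(2,|u|)\max(1,|e^u|),
$$
Lemma \ref{ratio} yields
$$
|F_z(s)-F_0(s)|^2\ll T^{-19/18}(\log T)^2\min(1,|z|^2/\delta^2).
$$
Now $\int_{-\infty}^\infty\min(1,|z|^2/(\tau-\gamma)^2)\,d\tau=4|z|$ for each $\gamma$. So the integral of $\min(1,|z|^2/\delta^2)$ over $m\leq T\leq m+1$ is $\ll|z|\log m$, and (\ref{holder}) follows on summing over $m\geq2$.

Next let $R:=\frac12\sqrt{\log n}$. We may assume that $R\geq1$. Define
$$
k(z):=\frac R{i\sqrt\pi}\,e^{(Rz-1/2)^2},\qquad c_a:=\int_{\Re z=2/3}k(z)a^{-z}dz.
$$
Moving the line to $\Re z=1/(2R)$ turns this into a Gaussian integral, with value
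$$
c_a=\exp\left(-\frac{\log a}{2R}-\frac{\log^2a}{4R^2}\right).
$$
These are the weights in the statement. For $a>n$ we have $c_a\leq1/a$, so $\sum_{a>n}c_a\|\rho_a\|\ll n^{-1/2}$. It is thus enough to prove $\|h\|\ll R^{-1/2}$, where
$$
h:=\chi+\sum_{a=1}^\infty\mu(a)c_a\rho_a.
$$

Let $g\in\kspace$ have norm $1$, and put $\Psi(z):=\langle F_0-F_z,g\rangle$. The series (\ref{series}) converges absolutely and uniformly on $\Re z=2/3$, and $c_1=1$. Hence $\Psi$ is bounded on that line, and
$$
\langle\M h,g\rangle=\int_{\Re z=2/3}k(z)\Psi(z)\,dz.
$$
As in Section 2, $\Psi$ is holomorphic inside $\Delta$ and continuous on its closure. By Cauchy's theorem we may replace the vertical side of $\Delta$ by the two other sides. The new path is $z=\epsilon+i\eta$ with $\epsilon=\min(|\eta|,2/3)$. On it $\Psi(z)\ll|\eta|^{1/2}$, by (\ref{holder}) if $|\eta|\leq2/3$ and by boundedness otherwise. Moreover
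$$
\Re(R^2z^2-Rz)=-R^2(|\eta|+\epsilon)(|\eta|-\epsilon)-R\epsilon\leq-R|\eta|,
$$
because either $|\eta|=\epsilon$, or $|\eta|>\epsilon$ and $R(|\eta|+\epsilon)\geq1$. Consequently
$$
|\langle\M h,g\rangle|\ll R\int_{-\infty}^\infty e^{-R|\eta|}|\eta|^{1/2}d\eta\ll R^{-1/2},
$$
and we take the supremum over $g$.
\end{proof}

\medskip
\noindent\textbf{Acknowledgements.} Theorem \ref{main} and the use of the quotients (\ref{Fz}) are due to B\'aez-Duarte \cite{BD}. Burnol \cite{burnol} set the argument on the critical line, proved the sharper form of Lemma \ref{ratio} for real shifts, and noted (\ref{series}) for real $z>1/2$. Estimating the quotient one Hadamard factor at a time is taken from Bagchi \cite{bagchi}; see also \cite{BdR}. Continuing an orthogonality relation analytically in a parameter is an old device, familiar from the duality proof of Runge's theorem, and making a continuation explicit by an exponential kernel goes back to Carleman. For real $z$ the estimate (\ref{holder}) is Proposition 2 of \cite{BdR}; our proof of it adapts Balazard's argument in \cite{BD}. What we believe to be new is the bound for complex shifts in Lemma \ref{ratio}, its use to eliminate (\ref{BS}), and Proposition \ref{rate}.

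\end{document}
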